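\documentclass[eqsecnum,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact conditions for stability and symmetry breaking in the $O(2)\otimes\Z_2$ model\\
and in all three-Higgs-doublet models with a continuous family symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lepton family symmetry $O(2)\otimes\Z_2$ with three Higgs doublets gives a first approximation to the observed neutrino mixing. The vacuum of this model has been studied numerically on a two-dimensional grid of couplings. We derive closed-form necessary and sufficient conditions, for arbitrary couplings, for the potential to be stable and for the physical vacuum to be its global minimum. They show that every stable point of the earlier grid has the correct vacuum, and that the grid misses a strip of metastable vacua. We then solve both problems for every three-doublet potential with a continuous family symmetry, including a class of soft-breaking terms, and for the $\Z_4$ model. The hardest step left is a polynomial equation in one variable of degree at most six. For a potential with only a $\Z_2$ symmetry, one angle remains to be varied.
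\end{abstract}

\maketitle

\section{The $O(2)\otimes\Z_2$ model}
\label{model}

Lepton mixing is not far from the pattern $\theta_{23}=\pi/4$, $\theta_{13}=0$. Grimus, Lavoura and Neubauer~\cite{GLN} obtain this pattern from a family symmetry $O(2)\otimes\Z_2$ in a three-Higgs-doublet model (3HDM). On the doublets the group is generated by $\varphi_1\leftrightarrow\varphi_2$, by opposite phase rotations of $\varphi_1$ and $\varphi_2$, and by $\varphi_3\to-\varphi_3$. The muon couples to $\varphi_1$ and the tau to $\varphi_2$ with equal strength, so the vacuum expectation values must satisfy $v_1/v_2=m_\mu/m_\tau$. The potential is
\begin{equation}\label{V}
\begin{split}
V={}&\mu_0\,\varphi_3^\dagger\varphi_3+\mu_{12}(\varphi_1^\dagger\varphi_1+\varphi_2^\dagger\varphi_2)
+\mu_m(\varphi_1^\dagger\varphi_2+\varphi_2^\dagger\varphi_1)
+a_1(\varphi_3^\dagger\varphi_3)^2
+a_2\,\varphi_3^\dagger\varphi_3(\varphi_1^\dagger\varphi_1+\varphi_2^\dagger\varphi_2)\\
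&+a_3\big(|\varphi_3^\dagger\varphi_1|^2+|\varphi_3^\dagger\varphi_2|^2\big)
+2\re\big(a_4\,\varphi_3^\dagger\varphi_1\,\varphi_3^\dagger\varphi_2\big)\\
&+a_5\big[(\varphi_1^\dagger\varphi_1)^2+(\varphi_2^\dagger\varphi_2)^2\big]
+a_6\,\varphi_1^\dagger\varphi_1\,\varphi_2^\dagger\varphi_2+a_7|\varphi_1^\dagger\varphi_2|^2 ,
\end{split}
\end{equation}
where $\mu_m$ breaks the phase rotations softly.

We work at tree level. We call a potential \emph{stable} if its quartic part $V_4$ is positive for all nonzero fields. This is stability in the strong sense of~\cite{MMNN}, and it guarantees that a global minimum exists. Marginal potentials, for which $V_4\ge0$ has flat directions, need separate care~\cite{TS} and are not considered.

Maniatis, Mehta and Reyes~\cite{MMR} examined the stability and the global minimum of~\eqref{V} by numerical homotopy continuation, using the bilinear equations of~\cite{MN}. They varied $a_1$ and $a_2$ on a grid and held the other quartic couplings fixed.

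Since then a general algorithm for stability has been given~\cite{IKM}, and explicit criteria have been found for several 3HDMs. Faro and Ivanov~\cite{FI} solved the $U(1)\times U(1)$ model, and Faro extended the solution to $U(1)\times\Z_2$; see~\cite{BRS}. Neither potential contains the $a_4$ term. Conditions for $\Delta(54)$ and $A_4$ have been proposed and tested numerically~\cite{JL,LM}. The closest results are the finite stability tests for the real and complex $\Z_2\times\Z_2$ model~\cite{AA1,AA2}. In the basis $\varphi_1\pm\varphi_2$, $\varphi_3$ the potential~\eqref{V} is of this type, so its stability can already be decided by examining the 28 branches of~\cite{AA1}. These tests do not determine the vacuum. Nor do they apply when the symmetry is only $U(1)$ or $\Z_4$, both of which occur in the classification of~\cite{IKV}. We treat the vacuum of~\eqref{V} in Sec.~\ref{O2} and these more general models in Sec.~\ref{general}.

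Both sections rest on eliminating the orientation of $\varphi_3$, which we do at once for any potential that is even in $\varphi_3$. We split the bilinears into
\begin{equation}
H_{ij}=\varphi_j^\dagger\varphi_i,\qquad n_i=\varphi_3^\dagger\varphi_i\quad(i,j=1,2),\qquad t=\varphi_3^\dagger\varphi_3 .
\end{equation}
The pair $(H,t)$ ranges over the cone $\cC=\{H\ge0,\ t\ge0\}$, where $H\ge0$ means positive semidefinite. A complex quadratic form in two variables is a product of two linear forms. Hence the most general even potential is
\begin{equation}\label{VZ2}
V=W(H,t)+n^\dagger D_0\,n+2\re\big[(p^Tn)(q^Tn)\big],
\end{equation}
with a real polynomial $W$ of degree two, a Hermitian matrix $D_0$, and $p,q\in\mathbb{C}^2$.

The phase of $\varphi_3$ enters only the last term. The minimum of that term over this phase is
\begin{equation}
-2|p^Tn|\,|q^Tn|=\min_\chi\,2\re\big[e^{i\chi}(p^Tn)^*(q^Tn)\big].
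\end{equation}
The last two terms of~\eqref{VZ2} thus become $\min_\chi n^\dagger D_\chi n$, with
\begin{equation}\label{Dchi}
D_\chi=D_0+e^{i\chi}p^*q^T+e^{-i\chi}q^*p^T .
\end{equation}
Let $\Phi$ be the $2\times2$ matrix with rows $\varphi_1^T$, $\varphi_2^T$, so that $H=\Phi\Phi^\dagger$ and $n=\Phi\varphi_3^*$. The minimum of $n^\dagger D_\chi n$ at fixed $t$ is $t$ times the lower eigenvalue of $\Phi^\dagger D_\chi\Phi$. This matrix has the same eigenvalues $\lambda_-\le\lambda_+$ as $D_\chi H$. Therefore
\begin{equation}\label{minphi}
\min_{H,\,t\ \text{fixed}}V=W(H,t)+t\min_\chi\lambda_-(D_\chi H),
\end{equation}
where, for any Hermitian $D$,
\begin{equation}\label{lam}
\lambda_\pm(DH)=\tfrac12\Big(T\pm\sqrt{T^2-4\det D\det H}\Big),\qquad T=\tr(DH).
\end{equation}

The angle $\chi$ can be removed in two classes of potentials.

\emph{Class (a)} has $p=0$. Here we put $D=D_0$.

\emph{Class (b)} has $(p^Tn)(q^Tn)=a_4n_1n_2$, a diagonal $D_0$, and a quartic part of $W$ that depends on $H_{12}$ only through $|H_{12}|$. It contains~\eqref{V}. By opposite rephasings of $\varphi_1$ and $\varphi_2$ we bring the off-diagonal mass term to the form $-2m\re H_{12}$ with $m\ge0$. We write $b=|a_4|$. The eigenvalues of $D_\chi$ do not depend on $\chi$, while $\tr(D_\chi H)$ sweeps the interval with end points $\tr(D_0H)\pm2b|H_{12}|$. By~\eqref{lam}, $\lambda_-$ is nonincreasing in $T$ if $D_\chi$ is positive definite, and nondecreasing otherwise. We set $\kappa=-1$ in the first case, $\kappa=+1$ in the second, and
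\begin{equation}
D=D_0-\kappa b\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Then $D$ is one of the $D_\chi$, and it is the optimal one when $H_{12}\ge0$. Moreover, replacing $H_{12}$ by $|H_{12}|$ does not increase~\eqref{minphi}.

In both classes we are led to the reduced potential
\begin{equation}\label{red}
\cV(H,t)=W(H,t)+t\,\lambda_-(DH).
\end{equation}
\emph{The infimum of $V$ equals that of $\cV$ on $\cC$, and $V$ is stable if and only if the quartic part $\cV_4$ is positive on $\cC\setminus\{0\}$. In class (b) we may take $H$ real, and also $H_{12}\ge0$.} Charge-breaking fields are fully included in this statement.

\section{Stability and electroweak symmetry breaking in the $O(2)\otimes\Z_2$ model}
\label{O2}

For the potential~\eqref{V} we have $m=|\mu_m|$ and $D_0=a_3\one$, with $\kappa=-1$ exactly when $a_3>b$. We abbreviate
\begin{equation}
A=a_6+a_7-2a_5,\quad B=a_2+a_3,\quad C=a_6-2a_5,\quad \Delta=a_3^2-b^2,\quad h=\tfrac12(b-a_3),
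\end{equation}
and use the variables $s=\tr H$, $x=2H_{12}$ and $z=\det H$. The point $w=(t,s,x)$ may be restricted to the cone $\Gamma=\{t\ge0,\ s\ge x\ge0\}$, and $0\le z\le z_{\max}=(s^2-x^2)/4$. With $T=a_3s-\kappa bx$ we have
\begin{equation}\label{redO2}
\cV=\mu_0t+\mu_{12}s-mx+a_1t^2+a_2ts+a_5s^2+\frac A4x^2+Cz+\frac t2\Big(T-\sqrt{T^2-4\Delta z}\Big).
\end{equation}
This function is convex in $z$. Minimizing over $z$ leaves only quadratic functions, much as the angular minimization of~\cite{FI} does.

At $z=0$ we have $\lambda_-=\min(T,0)$. At $z=z_{\max}$ the matrices $D$ and $H$ commute, and the eigenvalues of $DH$ are $(a_3\mp\kappa b)(s\pm x)/2$. The lower one is $-hs-|h|x$. Thus on $\Gamma$
\begin{equation}
\cV|_{z=0}=\min(F_N,F_O),\qquad \cV|_{z=z_{\max}}=F_S,
\end{equation}
where
\begin{equation}\label{Fj}
F_j=\mu_0t+\mu_{12}s-mx+a_1t^2+t(\alpha_js-\beta_jx)+\rho_js^2+\gamma_jx^2
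\end{equation}
has the coefficients
\begin{equation}\label{table}
\begin{array}{c|cccc}
j&\alpha_j&\beta_j&\rho_j&\gamma_j\\ \hline
N&B&b&a_5&A/4\\
O&a_2&0&a_5&A/4\\
S&\ a_2-h\ &\ |h|\ &\ a_5+C/4\ &\ a_7/4
\end{array}
\end{equation}
Here $F_N$ is the neutral potential of~\cite{GLN}. In case $O$ the doublets $\varphi_1$ and $\varphi_2$ are parallel, and $\varphi_3$ is orthogonal to them. In case $S$ the doublets $\varphi_1$ and $\varphi_2$ have equal length.

If $t\Delta=0$, then $\cV$ is linear in $z$ and the end points suffice. Otherwise an interior minimum satisfies $\sqrt{T^2-4\Delta z}=-\Delta t/C$, which requires $C\Delta<0$. Its position and value are
\begin{equation}\label{FG}
z_G=\frac{C^2T^2-\Delta^2t^2}{4C^2\Delta},\qquad F_G=F_O+\frac{(\Delta t+CT)^2}{4C\Delta}.
\end{equation}
It occurs on the open set $\Gamma_G=\{t>0,\ s>|x|,\ 0<z_G<z_{\max}\}$. Admitting $x<0$ here is harmless, because changing $x$ to $|x|$ increases neither $\cV$ nor $\cV_4$. The whole problem is now contained in the four quadratic functions $F_N$, $F_O$, $F_S$, $F_G$.

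We begin with stability and drop the mass terms. Positivity at $s=0$ and at $t=0$ amounts to
\begin{equation}\label{st1}
a_1>0,\qquad a_5>0,\qquad 2a_5+a_6>0,\qquad 2a_5+a_6+a_7>0 .
\end{equation}
Given this, we put $s=1$. Then $F_j>0$ for all $t\ge0$ exactly when
\begin{equation}
\alpha_j-\beta_jx+2\sqrt{a_1(\rho_j+\gamma_jx^2)}>0 .
\end{equation}
The left side is nonincreasing on $0\le x\le1$ if $\gamma_j\le0$. If $\gamma_j>0$ it is convex, and a stationary point obeys $x^2=\beta_j^2\rho_j/[\gamma_j(4a_1\gamma_j-\beta_j^2)]$. Taking the minimum on $[0,1]$ gives, for $j=N,O,S$,
\begin{equation}\label{st2}
-\alpha_j<
\begin{cases}
\sqrt{\rho_j(4a_1-\beta_j^2/\gamma_j)}&\text{if }\gamma_j>0\text{ and }\beta_j^2(\rho_j+\gamma_j)\le4a_1\gamma_j^2,\\[1mm]
2\sqrt{a_1(\rho_j+\gamma_j)}-\beta_j&\text{otherwise.}
\end{cases}
\end{equation}

Suppose that~\eqref{st1} and~\eqref{st2} hold but $V$ is not stable. Then $F_G\le0$ somewhere in the section $s=1$ of $\Gamma_G$. In that section $F_G/t\to+\infty$ as $t\to0$ or $t\to\infty$, by~\eqref{st1}. On the rest of its boundary $F_G>0$, by~\eqref{st2}. Hence $F_G/t$ has a nonpositive minimum at an interior point.

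The coefficient of $x^2$ in $F_G$ is $E/(4\Delta)$, where $E=A\Delta+Cb^2$. If $E=0$, then $F_G$ is constant in $x$ through the minimum, which contradicts positivity on the boundary. So $E\ne0$, and the minimum lies on the line $x=\kappa b(\Delta t+Ca_3)/E$. Along this line $F_G/t=\hat a_1t+\hat a_2+\hat a_5/t$, with
\begin{equation}
\hat a_1=a_1+\frac{A\Delta^2}{4CE},\qquad
\hat a_2=a_2+\frac{A\Delta a_3}{2E},\qquad
\hat a_5=a_5+\frac{ACa_3^2}{4E}.
\end{equation}
The constant case $\hat a_1=\hat a_5=0$ is again excluded by the boundary. A minimum therefore needs $\hat a_1,\hat a_5>0$, and it lies at
\begin{equation}
w_G=\Big(t_G,\ 1,\ \kappa b\,\frac{\Delta t_G+Ca_3}{E}\Big),\qquad t_G=\sqrt{\hat a_5/\hat a_1}.
\end{equation}
This last possibility is removed by the condition
\begin{equation}\label{st3}
\hat a_2+2\sqrt{\hat a_1\hat a_5}>0\qquad\text{whenever}\quad C\Delta<0,\quad E\ne0,\quad \hat a_1,\hat a_5>0,\quad w_G\in\Gamma_G .
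\end{equation}
The condition is also necessary, since $F_G(w_G)$ is then a value of $\cV_4$. \emph{The potential~\eqref{V} is stable if and only if~\eqref{st1}, \eqref{st2} and~\eqref{st3} hold.}

We turn to the vacuum of a stable potential. The model requires $a_4\mu_m\ne0$, since otherwise there is an extra Goldstone boson~\cite{GLN}. The physical vacuum has $\langle\varphi_i^0\rangle=v_i/\sqrt2$ with $0<v_1<v_2$ and $v_3>0$. It corresponds to
\begin{equation}
w_0=(t_0,s_0,x_0)=\big(\tfrac12v_3^2,\ \tfrac12(v_1^2+v_2^2),\ v_1v_2\big),
\end{equation}
an interior point of $\Gamma$. It is stationary when $a_4$ is real and~\cite{GLN,MMR}
\begin{equation}\label{tad}
\mu_0=-2a_1t_0-Bs_0-a_4x_0,\qquad \mu_{12}=-Bt_0-2a_5s_0,\qquad \mu_m=-\tfrac12Ax_0-a_4t_0 .
\end{equation}
We assume~\eqref{tad} and denote the value of the potential at this point by $V_0$.

Suppose first that $V_0$ is the global minimum. The signs of the $a_4$ and $\mu_m$ terms can be reversed independently by changing the phases of the fields. Hence
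\begin{equation}\label{g1}
a_4<0,\qquad\mu_m<0,
\end{equation}
and then $A>0$ by~\eqref{tad}. The equations~\eqref{tad} now say that $F_N$ is stationary at $w_0$. With $\delta w=w-w_0$ we get
\begin{equation}
F_N=V_0+Q(\delta w),\qquad Q=a_1\delta t^2+B\,\delta t\,\delta s+a_5\delta s^2-b\,\delta t\,\delta x+\tfrac14A\,\delta x^2 .
\end{equation}
The form $Q$ must be nonnegative, that is,
\begin{equation}\label{g2}
a_1\ge\frac{B^2}{4a_5}+\frac{b^2}{A}.
\end{equation}

Next, $F_O(w_0)\ge V_0$ gives $T_0\equiv a_3s_0-bx_0\le0$. In particular $a_3<b$, so that $\kappa=1$ and $h>0$. Wherever $T<0$ we have
\begin{equation}\label{slope}
\partial_z\cV\big|_{z=0}=\frac{L}{|T|},\qquad L=\Delta t-CT .
\end{equation}
If $T_0=0$, then $\Delta<0$ and $\cV$ falls like $-\sqrt z$, which is impossible at a minimum. We therefore need
\begin{equation}\label{g3}
T_0<0,\qquad L_0\equiv\Delta t_0-CT_0\ge0 .
\end{equation}

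Conversely, assume~\eqref{g1}, \eqref{g2} and~\eqref{g3}, and suppose that the global minimum lies below $V_0$. Since $F_N\ge V_0$, it belongs to $F_G$, $F_O$ or $F_S$.

Consider $F_G=F_N+L^2/(4C\Delta)$, which would have to be stationary at a point of $\Gamma_G$. Its derivative along $\delta w$ gives $2Q+L(L-L_0)/(2C\Delta)=0$. Hence at that point
\begin{equation}\label{depth}
F_G-V_0=\frac{L\,L_0}{4C\Delta}.
\end{equation}
This is an analogue of the depth formula for two doublets~\cite{FSB}. On $\Gamma_G$ we have $L=-2C\lambda_+$. If $\Delta>0$, then $C<0$ and $D$ is negative definite, so $\lambda_+<0$. If $\Delta<0$, then $C>0$ and $\lambda_+>0$. In both cases $L<0$, and~\eqref{depth} is nonnegative. So $F_G$ cannot give the deeper minimum.

For $F_O$ and $F_S$ most faces of $\Gamma$ are excluded. At $s=x$ we have $F_O\ge F_S=F_N$. At $x=0<s$ both functions decrease with $x$, because $m>0$. At $t=0$ we have $F_O=F_N$. What remains is $F_O$ or $F_S$ in the interior of $\Gamma$, and $F_S$ in the interior of the face $t=0$.

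We may assume that the Hessian on the face in question is positive definite. Otherwise the function is constant on a line through the minimum, and we follow that line to a smaller face. Completing the squares in~\eqref{Fj}, we find the position and depth of such a minimum:
\begin{equation}\label{cand}
s=-\frac{\mu_{12}+\alpha_jt}{2\rho_j},\qquad x=\frac{m+\beta_jt}{2\gamma_j},\qquad
V=-\frac{\mu_{12}^2}{4\rho_j}-\frac{m^2}{4\gamma_j}-c_jt^2 .
\end{equation}
Here $t=0$ or $t=t_j$, with
\begin{equation}
c_j=a_1-\frac{\alpha_j^2}{4\rho_j}-\frac{\beta_j^2}{4\gamma_j},\qquad
t_j=-\frac1{2c_j}\Big(\mu_0-\frac{\mu_{12}\alpha_j}{2\rho_j}-\frac{m\beta_j}{2\gamma_j}\Big).
\end{equation}
There are thus three competitors, all of which break electric charge:
\begin{equation}\label{three}
\begin{array}{lll}
S_0:\ &j=S,\ t=0,\quad&\text{present if } a_7>0,\ s>x;\\
S_1:\ &j=S,\ t=t_S,\quad&\text{present if } a_7>0,\ c_S>0,\ t_S>0,\ s>x;\\
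O_1:\ &j=O,\ t=t_O,\quad&\text{present if } c_O>0,\ t_O>0,\ s>x.
\end{array}
\end{equation}
A competitor that is present lies in $\Gamma$, so its value cannot be below the global minimum. We conclude:

\emph{For a stable potential~\eqref{V} obeying~\eqref{tad}, the physical vacuum is a global minimum if and only if~\eqref{g1}, \eqref{g2} and~\eqref{g3} hold and $V_0$ does not exceed the value~\eqref{cand} of any competitor in~\eqref{three} that is present.}

The value $V_0$ is itself given by~\eqref{cand} with $j=N$ and $t=t_0$. If $a_3\le-b$ and $a_6\ge2a_5$, then $L\ge0$ on all of $\Gamma$, and convexity in $z$ gives $\cV\ge F_N$. In that region~\eqref{g1} and~\eqref{g2} alone are necessary and sufficient.

Let us apply these conditions to the parameters scanned in~\cite{MMR},
\begin{equation}\label{scan}
0\le a_1\le5,\quad|a_2|\le3,\quad a_3=-5,\quad a_4=-0.0474,\quad a_5=1.5,\quad a_6=2,\quad a_7=3,
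\end{equation}
with $v_3^2=v_1^2+v_2^2$ and $v_1/v_2=105.66/1776.82$. We choose units with $t_0=s_0=1$. Then $A=2$, $C=-1$, $h=2.5237$ and $\mu_{12}=2-a_2$, while $\Delta\simeq24.998$, $x_0\simeq0.1185$ and $m\simeq0.0711$.

The inequalities~\eqref{st1} hold for $a_1>0$. Condition~\eqref{st2} for $j=N$ forces $a_1>2/3$, so its first line applies and gives
\begin{equation}\label{scanst}
c_N=a_1-\frac{(5-a_2)^2}{6}-\frac{b^2}{2}>0 .
\end{equation}
The condition for $j=O$ follows from $F_O\ge F_N$. For $j=S$ the second line of~\eqref{st2} applies throughout~\eqref{scan}. It refers to $x=s$, where $F_S=F_N$, and so adds nothing. Finally, $\hat a_1\simeq a_1-6.25$ is negative, so~\eqref{st3} is empty. Hence~\eqref{scanst} is the exact stability condition.

At stable points~\eqref{g1}, \eqref{g2} and~\eqref{g3} hold, with $L_0\simeq20$. The competitor $O_1$ is harmless because $F_O\ge F_N$.

Suppose that $S_1$ is present and lies below $V_0$. By~\eqref{slope} and convexity in $z$ it has $L<0$, which gives $t<0.202\,s$. By~\eqref{cand}, $2.5\,s=a_2-2+(h-a_2)t$. Together these imply first $a_2>2$, and then $s<0.42$ and $t<0.085$. Stationarity in $t$ now gives
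\begin{equation}
2a_1(1-t)=5-a_2+bx_0+(a_2-h)s-hx<3.22,
\end{equation}
so $a_1<1.76$. But $c_S>0$ requires $a_1>h^2/3>2.1$, a contradiction.

Only $S_0$ is left. It is present for $a_2>2+5m/3$ and has the value $-(a_2-2)^2/5-m^2/3$. This is to be compared with $V_0=-(a_2-2)^2/6-m^2/2-c_N$. \emph{A stable point of~\eqref{scan} fails to have the physical vacuum as a global minimum exactly when}
\begin{equation}\label{strip}
a_2>2+\sqrt5\,m\simeq2.159\qquad\text{and}\qquad 0<c_N<\frac{(a_2-2)^2-5m^2}{30}.
\end{equation}
In this strip $\cV\ge F_N\ge V_0$ near $w_0$, because $L_0>0$. The physical vacuum is therefore a local minimum lying above a charge-breaking one. An example is $a_1=0.68$, $a_2=3$.

The grid of~\cite{MMR} has spacing $0.2$. For $a_2=2.2$, $2.4$, $2.6$, $2.8$, $3$ the strip confines $a_1$ to subintervals of $(1.30,1.31)$, $(1.12,1.14)$, $(0.96,0.98)$, $(0.807,0.83)$, $(0.66,0.71)$, respectively. None of these contains a grid point. \emph{Every stable point of that grid therefore has the physical vacuum as a global minimum.} The irregular pattern of viable points described in~\cite{MMR} is not a property of the potential.

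\section{Stability and electroweak symmetry breaking for any continuous family symmetry}
\label{general}

Let $V_4$ be invariant under a one-parameter group of unitary family transformations other than the common phase. In a suitable basis the doublets have charges $q_1,q_2,q_3$, not all equal. A term $\varphi_i^\dagger\varphi_j\,\varphi_k^\dagger\varphi_l$ is allowed only if $q_i+q_k=q_j+q_l$.

If two charges agree, say $q_1=q_2$, we obtain class (a), which has 19 real quartic couplings. If all charges differ, the only possible solution with $\{i,k\}\ne\{j,l\}$ is $q_1+q_2=2q_3$, up to relabeling. We then obtain class (b), which has 11. So~\eqref{red} covers every continuous symmetry.

The mass terms are irrelevant for stability. For the global minimum we allow all mass terms that are even in $\varphi_3$. These include every symmetric mass term, and also the soft breaking of $\varphi_1\leftrightarrow\varphi_2$ in~\eqref{V}. The effect of further soft terms on the vacuum was left open in~\cite{MMR}.

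The square root in $\cV$ can be removed by a change of variables. For invertible $D$, a number $y$ is an eigenvalue of $DH$ exactly when $H-yD^{-1}$ is singular. We therefore take as variables a Hermitian matrix $X$ with $\det X=0$, real in class (b), and a vector $u$ of at most two real numbers. We distinguish five sectors:
\begin{equation}\label{sectors}
\begin{array}{c|c|c|c|c}
\text{sector}&u&H&t&\lambda\\ \hline
1&\text{none}&X&0&0\\
2&y&X+y\one&0&0\\
3&t&X&t&\ \tr(DX)\\
4&t&X&t&0\\
5&\ (y,t)\ &\ X+yD^{-1}\ &\ t\ &y
\end{array}
\end{equation}
If $\det D=0$, we use $H=X+y\one$ in sector 5 instead, with $\lambda=0$ for $D\ge0$ and $\lambda=\tr(DH)$ for $D\le0$. In each sector
\begin{equation}
\cF(X,u)=W(H,t)+t\lambda
\end{equation}
is a polynomial of degree two, and $(H,t)=0$ only for $X=0$, $u=0$.

We call $(X,u)$ \emph{admissible} if $(H,t)\in\cC$. At such a point $\cF\ge\cV$, because $t=0$ or $\lambda$ is an eigenvalue of $DH$. The \emph{level} of a point of $\cC$ is the number of the inequalities $t>0$, $\det H>0$ that it satisfies. An admissible point is \emph{inner} if its level equals the number of components of $u$, which is the largest level possible in its sector. We need two facts.
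\begin{itemize}
\item[(i)] Every point of $\cC$ is represented in some sector by an inner point with $\cF=\cV$. Indeed, for $t=0$ we use sector 1 or 2. For $t>0$ and $\det H=0$ the eigenvalues of $DH$ are $\tr(DH)$ and $0$, and we use sector 3 or 4. At level two we use sector 5 with $\lambda=\lambda_-$.
\item[(ii)] Take a path in a sector that starts at an inner point, and along which $X$ is constant or never zero. Then the path stays inner or reaches an admissible point of lower level. This holds because admissibility is a closed condition, while along such a path being inner is an open one.
\end{itemize}

Let $u^TMu$ be the part of $\cF$ that is quadratic in $u$. We call a sector \emph{regular} if $M$ is positive definite, and we count sector 1 as regular. In a regular sector the linear equations $\nabla_u\cF=0$ have a unique solution $u(X)$. Then
\begin{equation}\label{U}
U(X)=\cF\big(X,u(X)\big)
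\end{equation}
is a polynomial of degree two in $X$. Up to a constant, it is a potential for \emph{two} doublets. We call $X$ admissible if $(X,u(X))$ is.

We first treat stability, again without mass terms. Let $\Sigma$ consist of the matrices $X=\pm(\one+k_a\sigma_a)/2$ with $|k|=1$. These form two spheres, or two circles in class (b). \emph{The potential is stable if and only if the following two conditions hold.}
\begin{itemize}
\item[(S1)] \emph{In each sector, $u^TMu>0$ for all $u\ne0$ such that $(0,u)$ is admissible.}
\item[(S2)] \emph{In each regular sector, $U>0$ at all admissible stationary points of $U$ on $\Sigma$.}
\end{itemize}
\emph{Of a connected family of stationary points, one arbitrary member suffices.} Condition (S1) is elementary: it asks for positivity of a quadratic form on a half-line or on a quadrant.

Necessity follows from $\cF\ge\cV_4$. For sufficiency we adapt the induction over faces that is familiar from copositive matrices~\cite{CHL}. Assume (S1), and suppose that $\cV_4\le0$ at a nonzero point of $\cC$. Choose such a point of the lowest level, and represent it by an inner point $(X,u)$ as in (i). Then $X\ne0$ by (S1). By (ii) and the choice of the level, every path from this point with $X\ne0$ and $\cF\le0$ stays inner.

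If the sector is not regular, there is a vector $e\ne0$ with $e^TMe\le0$. We choose its sign so that $e\cdot\nabla_u\cF\le0$. Then $\cF(X,u+\tau e)\le0$ for all $\tau\ge0$, so this whole ray is admissible. Since $\cC$ is a closed cone, $(0,e)$ is admissible too. This contradicts (S1), so the sector is regular.

The segment from $u$ to $u(X)$ does not raise $\cF$, so $X$ is admissible and $U(X)\le0$. We rescale $X$ onto $\Sigma$. The set $\{U\le0\}\cap\Sigma$ is compact and semialgebraic, so it has finitely many components, each path connected. The component that contains $X$ is therefore admissible throughout. The minimum of $U$ on it is a local minimum on $\Sigma$, and the connected family of stationary points through this minimum lies in the same component. Every member of that family violates (S2), which completes the proof.

Now let $V$ be stable, and restore the mass terms. In each regular sector we list $X=0$ and the stationary points of $U$ on the cone $\det X=0$, $X\ne0$. Again we take one member of each connected family. \emph{The global minimum of $V$ is the least value of $U$ among the admissible points of these lists.}

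No admissible point gives a value below the minimum, since $\cF\ge\cV$. To see that the minimum occurs in the lists, choose a minimum of $\cV$ of the lowest level and represent it by an inner point $(X,u)$. It is a local minimum of $\cF$ in $u$, so $\nabla_u\cF=0$ and $M\ge0$. If $M$ had a null vector, $\cF$ would be constant along a line. That line must leave $\cC$, which contains no line, and by (ii) we would find a minimum of lower level. So the sector is regular and $u=u(X)$.

If $X\ne0$, all nearby points of the cone are admissible, and $X$ is a stationary point of $U$. On the connected family through $X$ the value of $U$ is constant. By (ii) and the choice of the level, every member of the family is admissible, as required.

A proposed vacuum is thus global exactly when its potential value equals this least value. Minima found in sectors 1 and 3 are realized by neutral fields. Those with $\det H>0$ break electric charge. Sector 4 is realized by $\varphi_3$ orthogonal to the other two doublets.

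It remains to find the stationary points, which is the two-doublet calculation of~\cite{MMNN}. On a sphere we write $U=\eta_0+2\eta^Tk+k^TPk$. A stationary point obeys $(P-\nu)k=-\eta$ with a real multiplier $\nu$. Hence $\nu$ is an eigenvalue of $P$ or solves
\begin{equation}\label{sec1}
\big|\adj(P-\nu)\,\eta\big|^2=\big[\det(P-\nu)\big]^2 .
\end{equation}
On the cone we write $X=(K_0\one+K_a\sigma_a)/2$ and $U=U_0+\xi^TK+K^T\tilde EK$, and we put $g=\diag(1,-1,-1,-1)$. A stationary point obeys $(\tilde E-\nu g)K=-\xi/2$ and $K^TgK=0$. Hence $\det(\tilde E-\nu g)=0$ or
\begin{equation}\label{sec2}
\xi^T\adj(\tilde E-\nu g)\,g\,\adj(\tilde E-\nu g)\,\xi=0 .
\end{equation}
At a zero of the determinant, the solutions form the intersection of an affine space with a quadric. If~\eqref{sec2} holds identically, each interval between such zeros gives at most one family.

Equations~\eqref{sec1} and~\eqref{sec2} have degree at most six. In class (b) there is one component fewer and the degree is at most four. \emph{Stability and the global minimum of every potential of class (b) are therefore obtained by radicals.} No assumption of generic couplings has been made.

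Let us add two consequences for discrete symmetries. The first concerns the group $\Z_4$ generated by $\diag(i,-i,1)$. It allows the quartic terms of class (b) and, in addition, $c\,(\varphi_1^\dagger\varphi_2)^2+\text{h.c.}$ No other quartic term in~\eqref{minphi} depends on the phase of $H_{12}$. Minimizing over this phase replaces the new term by $-2|c|\,|H_{12}|^2$, which leads back to class (b). Thus (S1) and (S2) decide the stability of the $\Z_4$ model. For $\Z_4$-symmetric mass terms the same replacement gives its global minimum.

The second concerns an arbitrary $\Z_2$ family symmetry, which in a suitable basis is $\varphi_3\to-\varphi_3$. Let $V_\chi=W+n^\dagger D_\chi n$, a potential of class (a). By~\eqref{minphi}, $V$ is stable if and only if $V_\chi$ is stable for every $\chi\in[0,2\pi)$, and in that case
\begin{equation}
\min V=\min_\chi\,\min V_\chi .
\end{equation}
This reduction is exact, but it is not a finite test, since the angle $\chi$ remains.

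\section{Conclusions}

In a 3HDM that is even in one doublet, minimizing over the orientation of that doublet leads to the lower eigenvalue of a $2\times2$ matrix. For the $O(2)\otimes\Z_2$ model this reduces the potential to four quadratic functions. We have obtained the stability conditions~\eqref{st1}, \eqref{st2}, \eqref{st3} and an exact criterion for the physical vacuum, which has to be compared with at most three explicit charge-breaking points. In the plane studied in~\cite{MMR} the stable region is bounded by a parabola, and the physical vacuum is global everywhere in it outside the strip~\eqref{strip}.

For every continuous family symmetry, and for $\Z_4$, stability and the global minimum follow from at most five effective two-doublet potentials. This includes the $U(1)\times U(1)$ and $U(1)\times\Z_2$ models of~\cite{FI,BRS}, as well as models outside the scope of the $\Z_2\times\Z_2$ tests~\cite{AA1,AA2}. We have not treated marginal potentials, or the global minimum in the presence of mass terms odd in $\varphi_3$.

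\end{document}
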